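\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ha}{\tfrac12}
\newcommand{\se}{\tfrac1{16}}
\newcommand{\hw}{{\rm hw}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{\bf Virasoro frames, marked codes and their highest weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} A marked doubly-even self-dual binary code of length $d$ gives four vertex operator algebras, each containing $2d$ commuting Virasoro algebras of central charge $\ha$. Their decompositions under these Virasoro algebras were determined by Dong, Griess and H\"ohn. A short proof of this theorem is given, in which a basis of the highest weight vectors is written down directly. One misprinted coefficient in the statement is corrected.

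\section{Introduction}

Many vertex operator algebras (VOAs), among them the moonshine module $V^\natural$, contain a tensor product of Virasoro VOAs of central charge $\ha$ with the same Virasoro element [DMZ]. Such a VOA is a finite sum of irreducible modules for this subVOA, and one wants to know the multiplicities.

Dong, Griess and H\"ohn found them for the VOAs that come from codes. A doubly-even self-dual binary code $C$ gives two lattices $L_C$ and $\widetilde L_C$. Each lattice $L$ gives a VOA $V_L$ and its $\Z_2$-orbifold $\widetilde V_L$. A pairing of the coordinates of $C$ singles out a Virasoro frame in all four VOAs, and the main theorem of [DGH], Theorem~4.9, gives the four decompositions.\footnote{Statements in [DGH] are numbered and quoted as in the arXiv version of July 1997.}

In this paper we prove that theorem by linear algebra in a finite-dimensional space. Take the Virasoro algebras of the frame two at a time. The highest weight vectors are then exactly the vectors whose weight is at most $1$ for each pair. These weights can be read off from any monomial in the Fock space, so all highest weight vectors can simply be listed.

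\medskip
Section~2 contains this criterion. In Section~3 we apply it to an even self-dual lattice with an orthogonal frame of vectors of norm $4$. All signs, in the untwisted and in the twisted sector, are settled by the single inclusion (\ref{key}). In Section~4 we insert the two code lattices and obtain the main theorem (Theorem~\ref{main}). Section~5 treats two examples, the first of which shows that one coefficient in [DGH] has to be corrected.

Our input is the explicit construction of $V_L$ and its twisted module in [FLM], together with two results of [DMZ]: the formula for the frame, and complete reducibility under it. No result of [DGH] is used.

\medskip
The proof in [DGH], Sections~3 and~4, first decomposes the untwisted and twisted modules of a rank one lattice VOA. This uses a comparison of graded dimensions, irreducibility theorems for orbifold modules and the fusion rules. It then forms tensor products, restricts the twisted module by means of an induced representation, and compares two lifts of $-1$ in a separate lemma. None of these steps occurs here. Shimakura [S] treats frames of any even norm $2k\ge4$ in the Leech lattice, again through rank one modules and a comparison of lifts of $-1$. Later work such as [LS] quotes [DGH].

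Several things are taken over from earlier work. The symbols $R$ and $N$, the choice of lifts in Section~3 and the coset bookkeeping in Section~4 are those of [DGH]. Individual highest weight vectors are already recognized by their small weight in Lemmas~3.1 and~3.4 there. The trace formula (\ref{trace}) is standard character theory of extraspecial groups, and an equivalent multiplicity count appears in [DGH] and [S].

\bigskip
\noindent{\bf Notation and terminology}

\medskip
\noindent\begin{tabular}{ll}
$d$, $s$ & A positive multiple of $8$, and the sign $s=(-1)^{d/8}$.\\
$M(h)$ & The irreducible Virasoro module of central charge $\ha$\\
 & and highest weight $h\in\{0,\ha,\se\}$.\\
$M(h_1,\dots,h_r)$ & The tensor product $M(h_1)\otimes\cdots\otimes M(h_r)$.\\
$\mu$, $\epsilon$ & Vectors of signs $\pm=\pm1$.\\
$\prod\mu$ & The product of the entries of $\mu$.\\
$T_r$ & The VOA $M(0)^{\otimes r}$.\\
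$\omega_j$, $L^j(n)$ & The Virasoro element of its $j$-th factor, and its modes.
\end{tabular}

\medskip
\noindent We identify a $T_r$-module with the formal sum of its irreducible summands. Formal sums may have real coefficients, and $\otimes$ is extended to them multilinearly.

\section{Highest weight vectors for a Virasoro frame}

We start from the following result of [DMZ].

\begin{thm}\label{dmz}
Every $T_r$-module is a direct sum of modules $M(h_1,\dots,h_r)$ with $h_j\in\{0,\ha,\se\}$.
\end{thm}

For a $T_{2d}$-module $W$ let $W^\hw$ be the span of its highest weight vectors. The multiplicity of $M(h_1,\dots,h_{2d})$ in $W$ is the dimension of the subspace of $W^\hw$ on which $L^j(0)=h_j$ for all $j$. For $i=1,\dots,d$ put
$$P_i=L^{2i-1}(0)+L^{2i}(0),\qquad Q_i=L^{2i-1}(0)-L^{2i}(0).$$

\begin{lem}\label{cut}
(1) $W^\hw$ is the sum of those joint eigenspaces of $P_1,\dots,P_d$ for which no eigenvalue exceeds $1$.

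(2) If $P_i$ has eigenvalue $0$, $1$ or $\frac18$ on a vector of $W^\hw$, then that vector has weights $(h_{2i-1},h_{2i})=(0,0)$, $(\ha,\ha)$ or $(\se,\se)$, respectively.
\end{lem}

\pf The highest weight vector of $M(h,h')$ has weight $h+h'\le1$. The remaining weight spaces have weights $h+h'+n$ with integers $n\ge1$. Such a weight exceeds $1$ unless $h=h'=0$ and $n=1$, and $M(0,0)$ has no vector of weight $1$. Taking tensor products and using Theorem~\ref{dmz} gives (1). Part (2) holds because each of $0$, $1$, $\frac18$ is a sum of two elements of $\{0,\ha,\se\}$ in only one way. \qed

\section{Vertex operator algebras associated to lattices with a frame}

Let $L$ be a positive definite even self-dual lattice of rank $d$. Suppose that $\alpha_1,\dots,\alpha_d\in L$ satisfy $\la\alpha_i,\alpha_j\ra=4\delta_{ij}$, and let $F$ be the sublattice they span. For $\lambda\in L$ put $\lambda_i=\la\lambda,\alpha_i\ra$, so that $\lambda=\frac14\sum\lambda_i\alpha_i$. Reducing the $\lambda_i$ modulo $4$ identifies $L/F$ with a code $\Delta\le\Z_4^d$ of order $\sqrt{\det F}=2^d$.

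\medskip
We recall the constructions of [FLM], Chapters~5, 8 and~9. Let $\hat L\to L$, $a\mapsto\bar a$, be the central extension by $\la\kappa\ra\cong\Z_2$ in which $ab=\kappa^{\la\bar a,\bar b\ra}ba$. It has the automorphism $\theta(a)=a^{-1}\kappa^{\la\bar a,\bar a\ra/2}$. The central subgroup $K=\{\theta(a)a^{-1}\mid a\in\hat L\}$ maps onto $2L$. Let $T$ be the irreducible $\hat L/K$-module on which $\kappa=-1$. It has dimension $2^{d/2}$.

The VOA $V_L$ is spanned by vectors $f\otimes\iota(b)$, where $b\in\hat L$ and $f$ is a monomial in the $\alpha_i(-n)$, $n=1,2,\dots$. Here
$$\iota(\kappa b)=-\iota(b),\qquad a\,\iota(b)=\iota(ab),\qquad \alpha(0)\iota(b)=\la\alpha,\bar b\ra\iota(b).$$
The involution $\theta$ of $V_L$ negates each $\alpha_i(-n)$ and sends $\iota(b)$ to $\iota(\theta b)$. The twisted module $V_L^T$ is spanned by vectors $f\otimes u$, where $u\in T$ and $f$ is a monomial in the $\alpha_i(-n)$, $n=\ha,\frac32,\dots$. On both spaces $[\alpha_i(m),\alpha_j(n)]=4m\,\delta_{ij}\delta_{m,-n}$. If $\bar a=\alpha$ has norm $4$, then
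\begin{equation}\label{vo}
Y(\iota(a),z)=\begin{cases}E(\alpha,z)\,a\,z^{\alpha(0)}&\text{on }V_L,\\ \se E(\alpha,z)\,a\,z^{-2}&\text{on }V_L^T,\end{cases}
\end{equation}
where
$$E(\alpha,z)=\exp\Bigl(\sum_{n>0}\frac{\alpha(-n)}{n}z^n\Bigr)\exp\Bigl(-\sum_{n>0}\frac{\alpha(n)}{n}z^{-n}\Bigr).$$
Finally, $\widetilde V_L=V_L^+\oplus(V_L^T)^+$, where $V_L^+$ is the fixed space of $\theta$ and $(V_L^T)^+$ is the part of $V_L^T$ of integral weight. Only the $V_L^+$-module structure of $\widetilde V_L$ will matter.

\medskip
Next we choose lifts of the $\alpha_i$. The preimage $\hat F$ of $F$ is abelian, so it has a common eigenvector $t\in T$. For $a\in\hat F$ we have $\theta(a)=a^{-1}$, hence $a^2\in K$ and $a^2=1$ on $T$. So exactly one of the two lifts of each element of $F$ fixes $t$. These lifts form a group $A\cong F$. Since $K$ acts trivially on $T$,
\begin{equation}\label{key}
K\cap\hat F\le A.
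\end{equation}
Let $a_i\in A$ be the lift of $\alpha_i$. By [DMZ], the vectors
\begin{equation}\label{frame}
\begin{aligned}
\omega_{2i-1}&=\se\alpha_i(-1)^2{\bf 1}+\tfrac14\bigl(\iota(a_i)+\iota(a_i^{-1})\bigr),\\
\omega_{2i}&=\se\alpha_i(-1)^2{\bf 1}-\tfrac14\bigl(\iota(a_i)+\iota(a_i^{-1})\bigr)
\end{aligned}
\end{equation}
are the Virasoro elements of a subVOA $T_{2d}$ of $V_L^+$. The other lift $\kappa a_i$ would interchange $\omega_{2i-1}$ and $\omega_{2i}$, so our choice only fixes the numbering of the frame.

The sum $\omega_{2i-1}+\omega_{2i}$ is the Virasoro element of the Heisenberg algebra of $\alpha_i$. Write $\deg_if$ for the sum of the $n$ over all factors $\alpha_i(-n)$ of $f$. Then
\begin{equation}\label{P}
P_i=\begin{cases}\frac18\lambda_i^2+\deg_if&\text{on }f\otimes\iota(b),\text{ where }\lambda=\bar b,\\ \se+\deg_if&\text{on }f\otimes u.\end{cases}
\end{equation}
Also by (\ref{frame}), $2Q_i$ is the coefficient of $z^{-2}$ in $Y(\iota(a_i),z)+Y(\iota(a_i^{-1}),z)$.

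\medskip
For $p\in\{0,1\}$ and $x\in\Z_4$ define $R^p_\pm(x)$ by the table
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 & x=0 & x=2 & x=\pm1\\ \hline
R^0_+ & M(0,0) & M(\ha,0) & \ha M(\se,\se)\\
R^0_- & M(\ha,\ha) & M(0,\ha) & \ha M(\se,\se)\\ \hline
R^1_+ & \frac1{\sqrt2}M(\se,\ha) & \frac1{\sqrt2}M(\se,\ha) & \frac1{\sqrt2}M(\ha,\se)\\
R^1_- & \frac1{\sqrt2}M(\se,0) & \frac1{\sqrt2}M(\se,0) & \frac1{\sqrt2}M(0,\se)
\end{array}$$
and put ${\bf R}^p_\mu(\gamma)=\bigotimes_{i=1}^dR^p_{\mu_i}(\gamma_i)$ for $\mu\in\{+,-\}^d$ and $\gamma\in\Z_4^d$. The next result is Theorem~4.6 of [DGH].

\begin{thm}\label{lat}
As $T_{2d}$-modules,
\begin{align*}
V_L&=\sum_{\gamma\in\Delta}\ \sum_\mu{\bf R}^0_\mu(\gamma),\\
V_L^+&=\sum_{\gamma\in\Delta}\ \sum_{\prod\mu=+}{\bf R}^0_\mu(\gamma),\\
(V_L^T)^+&=\sum_{\gamma\in\Delta}\ \sum_{\prod\mu=s}{\bf R}^1_\mu(\gamma).
\end{align*}
\end{thm}

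\pf {\em The space $V_L$.} By Lemma~\ref{cut}\,(1) and (\ref{P}), $V_L^\hw$ is spanned by the $f\otimes\iota(b)$ for which $\lambda=\bar b$ has all $|\lambda_i|\le2$ and $f$ is a product of distinct $\alpha_i(-1)$ with $\lambda_i=0$. Fix $\gamma\in\Delta$, and let $b$ lift the representative of $\gamma$ with coordinates in $\{0,\pm1,2\}$. The other representatives that occur are obtained by subtracting some of the $\alpha_i$ with $\gamma_i=2$. So the part of $V_L^\hw$ over $\gamma$ has the basis
\begin{equation}\label{basis}
v_{\gamma,\mu}=\prod_{\gamma_i=0,\ \mu_i=-}\alpha_i(-1)\ \otimes\prod_{\gamma_i=2}(1+\mu_ia_i^{-1})\,\iota(b),
\end{equation}
with one sign $\mu_i$ for each $i$ such that $\gamma_i$ is even.

If $\gamma_i\ne2$, then $P_i$ is $0$, $1$ or $\frac18$ on $v_{\gamma,\mu}$, and Lemma~\ref{cut}\,(2) gives the $i$-th pair of weights. If $\gamma_i=2$, then $P_i=\ha$. Each monomial $w$ of $v_{\gamma,\mu}$ then has $\alpha_i(0)w=\pm2w$ and $\alpha_i(n)w=0$ for $n>0$, so (\ref{vo}) gives $2Q_iw=a_i^{\mp1}w$. Hence $Q_i=\ha\mu_i$ on $v_{\gamma,\mu}$. In all cases the weights are those in the first two rows of the table. The factor $\ha$ in the last column compensates for also summing over $\mu_i$ when $\gamma_i$ is odd. This proves the first formula.

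\smallskip
{\em The action of $\theta$.} Suppose that some $\gamma_i$ is odd. Then $\theta$ exchanges the parts of $V_L^\hw$ over $\gamma$ and $-\gamma\neq\gamma$, so in each weight it fixes half of their sum. The condition $\prod\mu=+$ likewise halves the terms for $\gamma$ and $-\gamma$, because they do not depend on $\mu_i$.

Suppose that all $\gamma_i$ are even. Then $\theta(b)b^{-1}\in K$ lies over $-2\bar b=-\sum_{\gamma_i=2}\alpha_i$, and (\ref{key}) gives
$$\theta(b)=\Bigl(\prod_{\gamma_i=2}a_i^{-1}\Bigr)b.$$
So in (\ref{basis}), $\theta$ negates each $\alpha_i(-1)$ and replaces each $1+\mu_ia_i^{-1}$ by
$$(1+\mu_ia_i)a_i^{-1}=\mu_i(1+\mu_ia_i^{-1}).$$
Thus $\theta v_{\gamma,\mu}=(\prod\mu)\,v_{\gamma,\mu}$, which proves the second formula.

\smallskip
{\em The space $V_L^T$.} By Lemma~\ref{cut}\,(1) and (\ref{P}), $(V_L^T)^\hw$ is spanned by the vectors
$$w_{\mu,u}=\prod_{\mu_i=+}\alpha_i(-\ha)\otimes u,\qquad\mu\in\{+,-\}^d,\ u\in T.$$
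On such a vector the constant term of $E(\pm\alpha_i,z)$ acts as $1-4\alpha_i(-\ha)\alpha_i(\ha)$. This is $1$ if $\mu_i=-$, and $1-4\cdot2=-7$ if $\mu_i=+$. Since $a_i^{-1}=a_i$ on $T$, we get from (\ref{vo}) and (\ref{P})
$$(P_i,Q_i)=(\se,\ \se a_i)\ \text{ if }\mu_i=-,\qquad (P_i,Q_i)=(\tfrac9{16},\ -\tfrac7{16}a_i)\ \text{ if }\mu_i=+.$$
So if $a_iu=(-1)^{\gamma_i}u$ for all $i$, then $w_{\mu,u}$ has the weights appearing in ${\bf R}^1_\mu(\gamma)$.

To count these eigenvectors $u$, we observe that for $a\in A$
\begin{equation}\label{trace}
{\rm tr}_T\,a=2^{-d/2}\sum_{\gamma\in L/F}(-1)^{\la\bar a,\gamma\ra}.
\end{equation}
Indeed, if $\bar a\in2L$, then $K$ contains a lift of $\bar a$. This lift is $a$ by (\ref{key}), and both sides equal $2^{d/2}$. If $\bar a\notin2L$, then $\la\bar a,L\ra\not\subseteq2\Z$ because $L$ is self-dual. So $a$ is conjugate to $\kappa a$, and both sides vanish.

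By (\ref{trace}), each $\gamma\in\Delta$ contributes $2^{-d/2}$ to the multiplicity of the character $a_i\mapsto(-1)^{\gamma_i}$ in $T$. This is the scalar in ${\bf R}^1_\mu(\gamma)$, so $V_L^T=\sum_{\gamma,\mu}{\bf R}^1_\mu(\gamma)$. Finally, $w_{\mu,u}$ has total weight $\frac d{16}+\ha\#\{i\mid\mu_i=+\}$. As $d$ is even, this is an integer exactly when $\prod\mu=s$. \qed

\section{Vertex operator algebras associated to marked codes}

Let $C$ be a doubly-even self-dual binary code of length $d$, and regard its words as vectors with entries $0$ and $1$. A {\em marking} is a partition of the coordinates into pairs, which we may take to be $\{2k-1,2k\}$, $k=1,\dots,d/2$. Consider the vectors
\begin{equation}\label{vec}
\tfrac1{\sqrt2}\bigl(c+y+\tfrac q2(1,\dots,1)\bigr),\qquad c\in C,\quad y\in(2\Z)^d,\quad q\in\{0,1\}.
\end{equation}
Those with $q=0$ form the lattice $L_C$, and those with $(-1)^{\sum y_i/2}=s^q$ form the lattice $\widetilde L_C$. Both are even and self-dual (see [DGM]). In terms of the standard basis $e_1,\dots,e_d$, both contain the frame
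$$\alpha_{2k-1}=\sqrt2\,(e_{2k-1}+e_{2k}),\qquad\alpha_{2k}=\sqrt2\,(e_{2k-1}-e_{2k}).$$
So (\ref{frame}) defines a subVOA $T_{2d}$ in each of $V_{L_C}$, $V_{\widetilde L_C}$, $\widetilde V_{L_C}$ and $\widetilde V_{\widetilde L_C}$.

For $p,q,c',c''\in\{0,1\}$ and single signs $\mu,\epsilon$ put
$$N^{pq}_{\mu\epsilon}(c',c'')=\sum_{\mu'\mu''=\mu}R^p_{\mu'}(x')\otimes R^p_{\mu''}(x''),$$
where
\begin{equation}\label{x}
x'=c'+c''+q+1-\epsilon,\qquad x''=c'-c''+1-\epsilon\qquad\text{in }\Z_4.
\end{equation}
This is the definition in [DGH], with the tabulated maps $\gamma^q_\epsilon$ written as the formula (\ref{x}) and with $\{0,\pm\ha,1\}$ rescaled to $\Z_4$. For signs $\sigma,\tau$ let
$$S^{pq}(\sigma,\tau)=\sum_{c\in C}\ \sum_{\substack{\mu,\epsilon\in\{+,-\}^{d/2}\\ \prod\mu=\sigma,\ \prod\epsilon=\tau}}\ \bigotimes_{k=1}^{d/2}N^{pq}_{\mu_k\epsilon_k}(c_{2k-1},c_{2k}).$$
A star in place of $\sigma$ or $\tau$ means that the corresponding condition is dropped. Let $\delta(c)$ be the number of $k$ with $c_{2k-1}\ne c_{2k}$. We write $S^{00}_0$ and $S^{00}_>$ for the parts of $S^{00}$ with $\delta(c)=0$ and $\delta(c)>0$.

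We can now state and prove the main theorem. Where two expressions are given, the second is the form used in [DGH] (see Remark~\ref{rem}).

\begin{thm}\label{main}
For every doubly-even self-dual code $C$ and every marking, the decompositions into irreducible $T_{2d}$-modules are
\begin{align*}
V_{L_C}&=S^{00}(*,*),\\[4pt]
V_{\widetilde L_C}&=S^{00}(*,+)+S^{01}(*,s)\\
&=S^{00}_0(*,+)+\ha S^{00}_>(*,*)+S^{01}(*,s),\\[4pt]
\widetilde V_{L_C}&=S^{00}(+,*)+S^{10}(s,*)\\
&=S^{00}_0(+,*)+\ha S^{00}_>(*,*)+S^{10}(s,*),\\[4pt]
\widetilde V_{\widetilde L_C}&=S^{00}(+,+)+S^{01}(+,s)+S^{10}(s,+)+S^{11}(s,s)\\
&=S^{00}_0(+,+)+\tfrac14S^{00}_>(*,*)+\ha\bigl[S^{01}(*,s)+S^{10}(s,*)+S^{11}(s,*)\bigr].
\end{align*}
\end{thm}

\pf The lattice $F$ consists of the vectors $y/\sqrt2$ with $y\in(2\Z)^d$ and all $y_{2k-1}+y_{2k}$ divisible by $4$. So the $F$-cosets of the vectors (\ref{vec}) correspond bijectively to the triples $(q,c,\epsilon)$, where $\epsilon_k=(-1)^{(y_{2k-1}+y_{2k})/2}$. The cosets in $L_C$ are those with $q=0$, and the cosets in $\widetilde L_C$ are those with $\prod\epsilon=s^q$.

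Since $y_{2k-1}\pm y_{2k}\equiv1-\epsilon_k\pmod4$, the coordinates $2k-1$ and $2k$ of such a coset are given by (\ref{x}), with $(c',c'')=(c_{2k-1},c_{2k})$ and $\epsilon=\epsilon_k$. Insert this in Theorem~\ref{lat} and collect the terms according to the products $\mu_{2k-1}\mu_{2k}$. This gives the first expression for each VOA.

For the second expressions, note that a condition on a product of signs may be replaced by a factor $\ha$ whenever the summand does not depend on one of those signs. Changing $\epsilon$ in (\ref{x}) adds $2$ to $x'$ and $x''$. The table of the $R^p_\pm$ therefore shows the following.
\begin{itemize}
\item If $c'\ne c''$, then $N^{00}_{\mu\epsilon}(c',c'')$ depends on neither sign, as $x'$ and $x''$ are odd.
\item $N^{01}_{\mu\epsilon}$ does not depend on $\mu$, as one of $x'$, $x''$ is odd.
\item $N^{10}_{\mu\epsilon}$ and $N^{11}_{\mu\epsilon}$ do not depend on $\epsilon$, as $R^1_\pm(x)$ depends only on $x$ modulo $2$.
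\end{itemize}
These three facts turn the first expressions into the second. \qed

\begin{rem}\label{rem}\rm
(1) In Theorem~4.9 of [DGH], the last term in the square bracket is printed as $S^{11}(s,s)$, which is half of $S^{11}(s,*)$. This is a misprint, as Example~I shows. The decomposition polynomial in their Corollary~4.11 agrees with the formula above.

(2) The expanded table of the $N^{pq}_{\mu\epsilon}$ in [DGH] interchanges $N^{01}_{\mu+}$ and $N^{01}_{\mu-}$ for $c'\ne c''$, compared with the definition. Since $\delta(c)$ is even, either version gives the same sums.

(3) Some choice of lifts, as made in Section~3, is necessary. In ${\bf R}^1_\mu(\gamma)$ the number of $i$ with $h_{2i}=\se$ is the number of odd $\gamma_i$. For $\gamma\in\Delta$ this number is even, since $\sum\lambda_i^2=4\la\lambda,\lambda\ra$. Replacing a single $a_i$ by $\kappa a_i$ would make it odd.
\end{rem}

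\section{Applications}

\noindent{\em Example I: The Hamming code of length $8$.}

\smallskip
Here $s=-1$, $L=\widetilde L_C$ is the $E_8$ lattice, and $\widetilde V_L\cong V_{E_8}$ (see [DGM]). The space $V_L^+$ has dimension $120$ in weight one, with one vector for each pair of roots. Each of $S^{10}(s,+)$ and $S^{11}(s,s)$ comes from $2^7$ cosets $\gamma$, and each coset contributes $8\cdot2^{-4}$ in weight one. The total is $120+64+64=248=\dim E_8$. The printed coefficient of Remark~\ref{rem}\,(1) would give $216$.

\medskip
\noindent{\em Example II: The moonshine module.}

\smallskip
For the Golay code, $\widetilde L_C$ is the Leech lattice and $\widetilde V_{\widetilde L_C}=V^\natural$. Besides the multiplicities, Section~3 provides the highest weight vectors themselves. In weight two they are as follows.
\begin{itemize}
\item There are $276$ vectors $\alpha_i(-1)\alpha_j(-1){\bf 1}$ with $i<j$.
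\item There are $98280-24$ further vectors in $V_L^+$. These correspond to the pairs $\pm\lambda$ of minimal vectors outside the frame, all of which have $|\lambda_i|\le2$.
\item There are $24\cdot2^{12}$ vectors $\alpha_i(-\ha)\otimes u$, with $u$ in an eigenbasis of $T$ for $A$.
\end{itemize}
Together with $\omega_1,\dots,\omega_{48}$ they form a basis of the Griess algebra, and indeed $276+98256+98304+48=196884$.

\end{document}
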